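\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal{E}}
\newcommand{\nH}{|\vec H|}
\begin{document}

\centerline{\bf Optimal triads and positive energy for a Kerr black hole of any spin}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The teleparallel energy enclosed by a surface depends on the choice of triads. For a rotationally symmetric sphere we maximize it over a family that contains the triads of Maluf and Kneip. The result is a closed expression that requires no embedding in flat space. For positive Gauss curvature it is exactly the Brown--York energy, in the covariant form of Kijowski, Liu and Yau. We prove that it is non-negative for untrapped spheres under the dominant energy condition, and that it vanishes only for Minkowski data, provided the norm of the mean curvature vector is also rotationally symmetric. The Gauss curvature is arbitrary and the enclosed region need have no symmetry. For the Kerr black hole, at every spin up to the extreme one, the energy exceeds that of Maluf and Kneip by an explicit term of order $a^4$ and decreases strictly from the horizon to infinity. Its horizon value decreases strictly with the spin and exceeds twice the irreducible mass.
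\end{abstract}

\noindent{\bf I. Introduction}\par\bigskip

To assign an energy to a bounded region of a gravitational field one must decide what counts as zero energy. Brown and York \cite{BY} embed the boundary $S$ isometrically in Euclidean space $E^3$ and subtract the physical mean curvature $H$ from the Euclidean one, $H_0$. The covariant version \cite{Kij,LY} replaces $H$ by the norm $\nH$ of the mean curvature vector. Both energies are non-negative when $S$ has positive Gauss curvature $K$ \cite{ST,LY}, and the extension in \cite{EMW} also assumes positive intrinsic curvature. For general metrics one has a non-explicit bound on the total mean curvature \cite{MM}, bounds with a hyperbolic reference \cite{WY}, and spinorial bounds \cite{HM,HMR,Bar,Chow}. The recent intrinsic bound of Chow \cite{Chow} is saturated only when $\nH$ is constant. None of these bounds gives the Brown--York inequality for a non-convex surface.

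The condition $K>0$ fails for the Kerr black hole. For $a>\sqrt3\,m/2$ the horizon has $K<0$ near the poles and is not a surface of revolution in $E^3$ \cite{Smarr}. Martinez \cite{Martinez} computed the Brown--York energy for slow rotation. Yu and Liu \cite{YL} determined which spheres of constant radius have $K>0$, and observed numerically that their energy decreases with the radius. Rapid rotation has been treated numerically with Minkowski \cite{MRWY} and hyperbolic \cite{DT} embeddings.

In the teleparallel equivalent of general relativity (TEGR) a set of triads takes the place of the embedding. Maluf and Kneip \cite{MK} chose one such set for the Kerr geometry. They obtained an energy $E_g$ for every spin and showed that it agrees with the result of Martinez to order $a^2$. Its horizon value is known in closed form and is close to twice the irreducible mass \cite{MMK,MRTC}. We shall see, however, that the agreement ends at order $a^4$, and that $E_g$ is negative in flat space when $m=0$ and $a\neq0$.

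Here we remove both defects by optimizing the triads. For a sphere with induced metric $ds^2+f(s)^2d\phi^2$, $0\le s\le L$, the outcome is
\begin{equation}\label{E}
\En(S)=\frac14\int_0^L\Phi(f')\,ds-\frac1{8\pi}\int_S\nH\,dA,
\end{equation}
\begin{equation}\label{Phi}
\Phi(p)=\begin{cases}\sqrt{1-p^2}+p\arcsin p,&|p|\le1,\\[2pt] \frac\pi2|p|,&|p|\ge1 .\end{cases}
\end{equation}
Our main result, Theorem 1, is that $\En\ge0$ whenever $\nH$ is rotationally symmetric too, with no condition on $K$ and no symmetry of the interior. For such boundary data this extends the theorems of Shi--Tam and Liu--Yau to non-convex spheres, and to spheres that are not surfaces of revolution in $E^3$ at all. Theorem 2 describes $\En$ for the Kerr black hole.

The idea of fixing the reference by extremizing the energy has been developed by Nester and collaborators, whose references are isometric embeddings; for Kerr their critical value is the Brown--York energy \cite{SCLN,LT}. Our proof of positivity starts from Witten's identity \cite{Witten,GHHP}, used at the boundary as in \cite{DM,HM}. The new step converts the resulting inequality into the existence of a triad whose energy is non-negative point by point. The angle that defines this triad resembles the capillary angle in the pointwise comparison theorem of \cite{CW}.

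Section II derives (\ref{E}), section III proves positivity, and section IV treats the Kerr geometry. We close with comments on the scope of the results.

Notation: we use geometric units. A spacelike slice has metric $g$, extrinsic curvature $k$, and constraint densities $\mu=\frac12(R+({\rm tr}\,k)^2-|k|^2)$ and $J={\rm div}(k-({\rm tr}\,k)g)$. A surface in it has outward unit normal $n$ and mean curvature $H={\rm div}\,n$. We write $P={\rm tr}_S\,k$, $H_\pm=H\pm P$ and $\nH=\sqrt{H_+H_-}$. A prime denotes $d/ds$. All geometric data are smooth.

\bigskip\bigskip
\noindent{\bf II. The TEGR energy and the choice of triads}\par\bigskip

In the time gauge the TEGR energy is the integral of $\partial_j(eT^j)/8\pi$ \cite{MK}, that is, the flux
\begin{equation}\label{flux}
E=\frac1{8\pi}\int_S T^jn_j\,dA,\qquad T_k=e^{(j)l}\big(\partial_le_{(j)k}-\partial_ke_{(j)l}\big).
\end{equation}
Orthonormality of the triad gives $T=-\sum_j({\rm div}\,e_{(j)})\,e_{(j)}$. Extend $n$ to a unit vector field, write $n=\sum_j\nu_je_{(j)}$, and take the divergence. We find
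\begin{equation}\label{Tn}
T^jn_j=\sum_je_{(j)}(\nu_j)-H .
\end{equation}
The normal parts of the $e_{(j)}$ contribute $\sum_j\nu_j\,n(\nu_j)=0$. Hence only the values of the triad on $S$ matter.

Let $S$ have the metric $ds^2+f^2d\phi^2$. Smoothness at the poles implies that $f$ and $f''$ vanish at $s=0,L$, and that $f'(0)=-f'(L)=1$. With $\hat s=\partial_s$ and $\hat\phi=f^{-1}\partial_\phi$, consider the triads
\begin{equation}\label{triad}
\begin{aligned}
e_{(1)}&=\cos\phi\,(\sin\beta\,n+\cos\beta\,\hat s)-\sin\phi\,\hat\phi,\\
e_{(2)}&=\sin\phi\,(\sin\beta\,n+\cos\beta\,\hat s)+\cos\phi\,\hat\phi,\\
e_{(3)}&=\cos\beta\,n-\sin\beta\,\hat s .
\end{aligned}
\end{equation}
Here $\beta(s)$ takes values in $[0,\pi]$, with $\beta(0)=0$ and $\beta(L)=\pi$, and is such that the triad is smooth at the poles. Since $\nu=(\sin\beta\cos\phi,\sin\beta\sin\phi,\cos\beta)$, the sum in (\ref{Tn}) equals $\beta'+\sin\beta/f$. An integration by parts gives
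\begin{equation}\label{Ebeta}
E[\beta]=\frac14\int_0^L\ell(\beta,f')\,ds-\frac1{8\pi}\int_SH\,dA,\qquad
\ell(\beta,p)=\sin\beta+\Big(\frac\pi2-\beta\Big)p .
\end{equation}

No derivative of $\beta$ remains, so we can maximize point by point. The derivative $\partial_\beta\ell=\cos\beta-p$ is strictly decreasing on $[0,\pi]$. Therefore
\begin{equation}\label{max}
\ell(\beta,p)\le\Phi(p)\qquad(0\le\beta\le\pi),
\end{equation}
with equality only at
$$\beta_*=\arccos p\ \ (|p|\le1),\qquad \beta_*=0\ \ (p>1),\qquad \beta_*=\pi\ \ (p<-1).$$
For $p=f'(s)$ the function $\beta_*(s)$ is continuous and has the right end values, so it is a uniform limit of admissible angles.

We may also vary the slice through $S$. This replaces $H$ by $H\cosh\chi+P\sinh\chi$, with $\chi$ an arbitrary function. If $H>|P|$, the minimum is $\nH$. Thus {\it (\ref{E}) is the supremum of the TEGR energy over the slices through $S$ and the triads (\ref{triad})}. We use (\ref{E}) also when $H=P=0$.

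Suppose that $S$ is isometric to a smooth surface of revolution in $E^3$ whose height $z$ is monotone along a meridian. Then $f'=\cos\beta_*$ and $z'=-\sin\beta_*$, and the principal curvatures are $\beta_*'$ and $\sin\beta_*/f$. Consequently
$$\En=\frac1{8\pi}\int_S\big(H_0-\nH\big)\,dA .$$
This case includes every metric with $K=-f''/f>0$. So $\En$ is then exactly the Kijowski--Liu--Yau energy, and the Brown--York energy if $P=0$. Where $|f'|>1$ no surface of revolution exists, but (\ref{E}) remains well defined.

\bigskip\bigskip
\noindent{\bf III. Positivity of the energy}\par\bigskip

Let $(\Omega,g,k)$ be a compact, connected, oriented initial data set with $\mu\ge|J|$. One boundary component is the sphere $S$ of section II, on which we assume $H>|P|$. We allow further components, on each of which either $H_+\ge0$ everywhere or $H_-\ge0$ everywhere. On these components $n$ points out of $\Omega$ and into the hole, so the condition says that they are weakly outer trapped, to the future or to the past. Apparent horizons are included.

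\medskip\noindent{\it A boundary inequality.} We use two-component spinors, with Hermitian Pauli matrices $\sigma(Y)$. Put
$$\hat\nabla_Y=\nabla_Y+\tfrac12\sigma(k(Y)),\qquad
\mathcal D=\sigma^i\hat\nabla_i=\sigma^i\nabla_i+\tfrac12{\rm tr}\,k,\qquad
X^i=\langle\psi,\sigma^i\psi\rangle,$$
so that $|X|=|\psi|^2$. The formula $(\sigma^i\nabla_i)^2=\nabla^i\nabla_i-R/4$ gives Witten's identity
\begin{equation}\label{Witten}
\nabla_iW^i=|\hat\nabla\psi|^2-|\mathcal D\psi|^2+\tfrac12\big(\mu|\psi|^2+J(X)\big),
\end{equation}
where $W^i={\rm Re}\langle\psi,\hat\nabla^i\psi-\sigma^i\mathcal D\psi\rangle$.

On $\partial\Omega$ write $\psi=u+v$, with $\sigma(n)u=u$ and $\sigma(n)v=-v$. Tangent vectors act by $Y\cdot\psi=\sigma(Y)\sigma(n)\psi$. The intrinsic Dirac operator of the boundary is
$$D=-\sigma(n)\sigma^A\nabla_A+\tfrac12H,$$
where $A$ is a tangential index. It is self-adjoint and exchanges the two eigenbundles of $\sigma(n)$. Let $\alpha$ be the tangential part of $k(n,\cdot)$. Then
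$$W^in_i={\rm Re}\langle\psi,D\psi\rangle-\tfrac12H|\psi|^2-\tfrac12P\big(|u|^2-|v|^2\big)+{\rm Re}\langle v,\alpha\cdot u\rangle .$$
With $D_\alpha=D+\frac12\alpha\,\cdot\,$, every solution of $\mathcal D\psi=0$ therefore satisfies
\begin{equation}\label{int}
2\int_\Omega|\hat\nabla\psi|^2\le\int_{\partial\Omega}\Big(4\,{\rm Re}\langle v,D_\alpha u\rangle-H_+|u|^2-H_-|v|^2\Big)dA .
\end{equation}

We prescribe a smooth $u$ on $S$. On each inner component we impose $u=0$ if $H_-\ge0$ there, and $v=0$ otherwise. The inner components then contribute non-positive terms to (\ref{int}). These are the standard local elliptic boundary conditions for $\mathcal D$, so the problem is Fredholm and its solutions are smooth \cite{BC,BB}.

If $u=0$ on $S$, then (\ref{int}) gives $\hat\nabla\psi=0$ and $v=0$ on $S$, whence $\psi=0$. The adjoint problem is obtained by replacing $k$ with $-k$ and exchanging $u$ and $v$ in the boundary conditions. This also exchanges $H_+$ and $H_-$, so the same argument shows that its kernel is trivial. Thus a solution $\psi$ exists for every $u$. Completing the square in $v$, we obtain
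\begin{equation}\label{Q}
Q(u)\equiv\int_S\Big(\frac4{H_-}|D_\alpha u|^2-H_+|u|^2\Big)dA\;\ge\;2\int_\Omega|\hat\nabla\psi|^2 .
\end{equation}
By density, $Q(u)\ge0$ for Lipschitz $u$ as well.

\medskip\noindent{\it Reduction to one dimension.} On a sphere $\alpha$ is the sum of an exact and a co-exact form. On the bundle of the $u$'s, rotating $Y$ by a right angle multiplies $Y\cdot u$ by $\pm i$. Hence there are real functions $\eta,\zeta$ with $\frac12\alpha\cdot u=(d\eta+i\,d\zeta)\cdot u$, and
$$D_\alpha\big(e^{-\eta-i\zeta}u\big)=e^{-\eta-i\zeta}Du .$$

In the frame $(\hat s,\hat\phi)$ the spinor $u$ has one component, antiperiodic in $\phi$. For a suitable orientation of $\phi$,
$$|Du|=\Big|\Big(\partial_s+\frac{f'}{2f}+\frac if\,\partial_\phi\Big)u\Big| .$$
The unit section $e^{i\phi/2}$ is regular at $s=0$, and $e^{-i\phi/2}$ is regular at $s=L$. We insert in (\ref{Q}) the spinors
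$$u=e^{-\eta-i\zeta}f^{-1/2}\,U(s)\,e^{\pm i\phi/2},$$
with $U$ real. They are Lipschitz if $U/\sqrt f$ is Lipschitz on $[0,L]$ and vanishes at $s=L$ (upper sign) or at $s=0$ (lower sign).

Denote the average over $\phi$ by a bar, and define positive functions $w(s)$ and $h(s)$ by
$$\frac wh=\overline{e^{-2\eta}/H_-},\qquad wh=\overline{e^{-2\eta}H_+}\,.$$
Since $H_+=\nH^2/H_-$, the function $h^2$ is a weighted average of $\nH^2$ over a circle of latitude. So $h\ge\min_\phi\nH$, and $h=\nH$ if $\nH$ is independent of $\phi$. The inequality $Q\ge0$ becomes
\begin{equation}\label{q}
q_\pm(U)\equiv\int_0^Lw\Big[\frac4h\Big(U'\mp\frac U{2f}\Big)^2-hU^2\Big]ds\;\ge\;0 .
\end{equation}

\medskip\noindent{\it Construction of an angle.} Fix $\delta\in(0,L)$. On $[\delta,L)$ solve the linear system
\begin{equation}\label{sys}
U'-\frac U{2f}=-\frac h2V,\qquad V'+\Big(\frac1{2f}+\frac{w'}w\Big)V=\frac h2U,
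\end{equation}
with $U(\delta)=1$ and $V(\delta)=0$. Any solution of (\ref{sys}) obeys
\begin{equation}\label{wUV}
2(wUV)'=wh\,(U^2-V^2).
\end{equation}
Continue $U$ to $(0,\delta]$ by $U'=U/2f$. Then $U/\sqrt f$ is smooth up to $s=0$, because its logarithmic derivative is $(1-f')/2f$.

Suppose that $U$ has a first zero $s_0<L$, and replace $U$ by zero beyond $s_0$. This is an admissible function for $q_+$, and (\ref{wUV}) gives
$$q_+(U)=-\int_0^\delta whU^2ds-2\big[wUV\big]_\delta^{s_0}=-\int_0^\delta whU^2ds<0 ,$$
contrary to (\ref{q}). Hence $U>0$ on $[\delta,L)$, and the second equation of (\ref{sys}) gives $V>0$ on $(\delta,L)$. The angle $2\arctan(V/U)$ therefore lies in $[0,\pi)$. By (\ref{sys}) it solves, with the upper sign,
\begin{equation}\label{bpm}
\beta_\pm'+\Big(\frac1f\pm\frac{w'}w\Big)\sin\beta_\pm=h .
\end{equation}

Now let $\delta\to0$. Equation (\ref{bpm}) bounds the derivative uniformly on compact subintervals, so a subsequence converges to a solution $\beta_+$ on $(0,L)$ with values in $[0,\pi]$. The values $0$ and $\pi$ are not attained, since the derivative there would be $h>0$.

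The reflection $s\to L-s$ turns $q_-$ into a form of the type $q_+$. We apply the same argument to it and subtract the resulting angle from $\pi$. This gives a solution $\beta_-:(0,L)\to(0,\pi)$ of (\ref{bpm}) with the lower sign.

The unknown weight $w$ can now be eliminated. The functions $\lambda_\pm=\ln\tan(\beta_\pm/2)$ satisfy
$$\lambda_\pm'+\frac1f\pm\frac{w'}w=h\cosh\lambda_\pm .$$
Define $\beta:(0,L)\to(0,\pi)$ by $\ln\tan(\beta/2)=\frac12(\lambda_++\lambda_-)$. Averaging the two equations yields
\begin{equation}\label{beta}
\beta'+\frac{\sin\beta}f=h\cosh\frac{\lambda_+-\lambda_-}2\;\ge\;h .
\end{equation}
The left side is the reference term in (\ref{Tn}) for the triad with angle $\beta$. Multiply by $f$ and integrate by parts. The end terms vanish because $\beta$ is bounded and $f\to0$. With (\ref{max}) we arrive at
\begin{equation}\label{main}
\int_0^Lhf\,ds\;\le\;\int_0^L\ell(\beta,f')\,ds\;\le\;\int_0^L\Phi(f')\,ds .
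\end{equation}
If $\nH$ is independent of $\phi$, this says that $\En(S)\ge0$.

\medskip\noindent{\it The case of equality.} Suppose that $h=\nH$ and $\En(S)=0$. Equality in (\ref{beta}) gives $\lambda_+=\lambda_-$, so $w$ is constant. Equality in (\ref{max}), together with $0<\beta<\pi$, gives $\cos\beta=f'$. Thus $S$ is isometric to a surface of revolution, with $H_0=\beta'+\sin\beta/f=\nH$. Since $f''$ vanishes at the poles, $\sin\beta/f$ is bounded. So $\beta$ is Lipschitz, with $\beta(0)=0$ and $\beta(L)=\pi$.

Direct substitution shows that
$$U=\sqrt f\,\cos\frac\beta2,\qquad V=\sqrt f\,\sin\frac\beta2$$
solve (\ref{sys}). They are admissible for $q_+$ and $q_-$ respectively, and (\ref{wUV}) gives $q_+(U)=q_-(V)=0$. The non-negative form $Q$ therefore has two linearly independent null vectors. They solve the elliptic equation $4D_\alpha^*(H_-^{-1}D_\alpha u)=H_+u$, so they are smooth.

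By (\ref{Q}) they extend to two independent solutions of $\hat\nabla\psi=0$, which span the spin space at every point of $\Omega$. At an inner boundary both would lie in one eigenspace of $\sigma(n)$, so there is no inner boundary. Moreover, the curvature of $\hat\nabla$ vanishes. Its anti-Hermitian and Hermitian parts are the Gauss and Codazzi equations for a hypersurface of Minkowski space. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $(\Omega,g,k)$ be a compact, connected, oriented initial data set with $\mu\ge|J|$. Let its boundary consist of a sphere $S$, with metric $ds^2+f^2d\phi^2$ and $H>|P|$, and possibly of weakly outer trapped inner components. Then
$$\int_0^L\big(\min_\phi\nH\big)f\,ds\le\int_0^L\Phi(f')\,ds .$$
If $\nH$ is independent of $\phi$, then $\En(S)\ge0$. In that case $\En(S)=0$ implies that there is no inner boundary, that the data are locally those of a hypersurface of Minkowski space, and that $S$ is isometric to a surface of revolution in $E^3$ with $H_0=\nH$.}

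\medskip
The bound is sharp. It is attained by every solid of revolution in $E^3$ with $H>0$ and monotone height along the meridian, whether convex or not. For $k=0$ the theorem gives $\int_SH\,dA\le2\pi\int_0^L\Phi(f')\,ds$ for every region of non-negative scalar curvature with rotationally symmetric boundary data and $H>0$.

\bigskip\bigskip
\noindent{\bf IV. Energy of the Kerr geometry}\par\bigskip

Let $0<a\le m$ and $r\ge r_+=m+\sqrt{m^2-a^2}$. For $a=m$, quantities at $r_+$ are understood as limits. In Boyer--Lindquist coordinates put $x=\cos\theta$ and
$$\Delta=r^2-2mr+a^2,\qquad\rho^2=r^2+a^2x^2,\qquad\Sigma^2=(r^2+a^2)^2-\Delta a^2(1-x^2),$$
$$F^2\equiv\frac{\Sigma^2}{\rho^2}=r^2+a^2+\frac{2mra^2(1-x^2)}{\rho^2}.$$
Subscripts $r$, $\theta$ and $x$ denote partial derivatives. Note that $\rho^2\le\Sigma\le r^2+a^2$, with $\rho^2<\Sigma$ for $|x|<1$.

A sphere of constant $t$ and $r$ has
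$$ds=\rho\,d\theta,\qquad f=F\sin\theta,\qquad H=\frac{\sqrt\Delta}{\rho}\frac{\Sigma_r}{\Sigma}.$$
Also $P=0$, because only $k_{r\phi}$ and $k_{\theta\phi}$ are non-zero. Its energy is therefore
\begin{equation}\label{EK}
\En(r)=\frac14\int_0^\pi\Big[\rho\,\Phi\Big(\frac{f_\theta}\rho\Big)-\frac{\sqrt\Delta\,\Sigma_r}{\rho}\sin\theta\Big]d\theta .
\end{equation}
This is the Brown--York energy whenever $K>0$, which for $r>r_+$ means $r^3+a^2r>6a^2m$ \cite{YL}.

The triads of Maluf and Kneip are (\ref{triad}) with $\beta=\theta$. (In the entry $e_{(3)1}$ of their eq.~(12), $\cos\phi$ should read $\cos\theta$.) Accordingly, (\ref{Ebeta}) reproduces their eq.~(14):
\begin{equation}\label{Eg}
E_g(r)=\frac14\int_{-1}^1\varepsilon\,dx,\qquad\varepsilon=\rho+F-\sqrt\Delta\,Z,\qquad Z=\frac{\Sigma_r}\rho .
\end{equation}

\medskip\noindent{\it The difference between the two energies.} Write $f_\theta=\rho\cos\theta+y$. Then $y=x(F-\rho)-(1-x^2)F_x$, which gives
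\begin{equation}\label{y}
y=a^2x(1-x^2)\Big[\frac{1+2mr/\rho^2}{F+\rho}+\frac{2mr(r^2+a^2)}{F\rho^4}\Big].
\end{equation}
From (\ref{Ebeta}), (\ref{max}) and the equatorial symmetry we obtain
\begin{equation}\label{gap}
\En-E_g=\frac12\int_0^{\pi/2}\max_{0\le\beta\le\pi}\big[(\theta-\beta)\,y-\rho\,I(\beta,\theta)\big]\,d\theta,
\end{equation}
where $I=\sin\theta+(\beta-\theta)\cos\theta-\sin\beta$. By concavity of the sine, $I>0$ for $\beta\ne\theta$, and $I$ vanishes to second order at $\beta=\theta$. For $0<\theta<\pi/2$ we have $y>0$. The maximum is therefore positive and is attained at some $\beta<\theta$. Hence $\En>E_g$.

The same argument applies for $m=0$ and $r>0$. The surfaces are then ellipsoids in flat space, so $\En=0$ and $E_g<0$. The optimization is thus essential for Theorem 1.

For small $a/r$, and uniformly in $m/r\le1$, eq.~(\ref{y}) gives
$$y=\frac{a^2}{2r}\Big(1+\frac{6m}r\Big)\cos\theta\,\sin^2\theta\,\big[1+O(a^2/r^2)\big].$$
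The maximum in (\ref{gap}) is $\rho$ times the remainder of the first-order Taylor expansion of $\Phi$ from $\cos\theta$ to $\cos\theta+y/\rho$. On this interval
$$\Phi''(p)=(1-p^2)^{-1/2}=\frac{1+O(a^2/r^2)}{\sin\theta},$$
uniformly in $\theta$. So the maximum equals $y^2/(2r\sin\theta)$ up to a factor $1+O(a^2/r^2)$. Using $\int_0^{\pi/2}\cos^2\theta\sin^3\theta\,d\theta=2/15$, we find
\begin{equation}\label{a4}
\En-E_g=\frac{a^4}{120\,r^3}\Big(1+\frac{6m}r\Big)^2\big[1+O(a^2/r^2)\big].
\end{equation}
This explains the agreement found in \cite{MK}. Their triad differs from the optimal one at order $a^2$, and the energy is stationary at the optimum.

\medskip\noindent{\it Dependence on the radius.} Since $r\ge m\ge a$, the functions $r/\rho^2$ and $(r^2+a^2)/\rho^2$ do not increase with $r$, while
$$\partial_rF^2\ge2r-2ma^2/r^2\ge0 .$$
By (\ref{y}), $y$ does not increase with $r$ when $x>0$. Since $\rho$ increases strictly, the bracket in (\ref{gap}) decreases strictly for each $\beta<\theta$. So $\En-E_g$ is strictly decreasing, and by (\ref{a4}) it tends to zero.

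It remains to study $E_g$. From $Z=F_r+Fr/\rho^2$ we get, for $r>r_+$,
\begin{equation}\label{er}
-\varepsilon_r=\Big(\frac{r-m}{\sqrt\Delta}-1\Big)Z+\frac{(r-\sqrt\Delta)(\Sigma-\rho^2)}{\rho^3}
+\frac{\sqrt\Delta}{\rho^3}\big(\rho^2\Sigma_{rr}-r\Sigma_r+\Sigma-\rho^2\big).
\end{equation}
We have $\sqrt\Delta\le r-m$ and
$$\Sigma\Sigma_r=2r(r^2+a^2)-(r-m)a^2(1-x^2)>0 .$$
The first term of (\ref{er}) is therefore non-negative, and the second is positive for $|x|<1$.

For the third term we use
$$4r^2\Sigma^2-(\Sigma\Sigma_r)^2=a^2(1-x^2)\big[4mr(r^2-a^2)-(r-m)^2a^2(1-x^2)\big].$$
This is non-negative, because $r^2-a^2\ge(r-m)^2$ and $4mr\ge a^2$. Thus $\Sigma_r\le2r$, and
$$\Sigma\Sigma_{rr}=6r^2+a^2(1+x^2)-\Sigma_r^2\;\ge\;(r^2+a^2)+\rho^2\;\ge\;\Sigma+\rho^2 .$$
It follows that
$$\rho^2\Sigma_{rr}-r\Sigma_r+\Sigma-\rho^2\;\ge\;\frac{\rho^4}\Sigma+\Sigma-2r^2\;\ge\;2\rho^2-2r^2\;\ge\;0 .$$
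Hence $E_g$ is strictly decreasing. At large $r$ we have $\rho+F=2r+O(r^{-1})$, $Z=2+O(r^{-2})$ and $\sqrt\Delta=r-m+O(r^{-1})$. So $E_g\to m$.

\medskip\noindent{\it The horizon.} At $r=r_+$ we have $\Delta=0$ and $\rho F=r_+^2+a^2=4M_{irr}^2$, where $M_{irr}$ is the irreducible mass. Thus $\varepsilon=\rho+F>4M_{irr}$ for $|x|<1$, and $E_g>2M_{irr}$.

Let $c=a^2/r_+^2$, which increases from $0$ to $1$ with $a/m$. On the horizon
$$\rho=\frac{2m\sqrt{1+cx^2}}{1+c},\qquad f=\frac{2m\sin\theta}{\sqrt{1+cx^2}},\qquad f'=\frac{(1+c)^2x}{(1+cx^2)^2},$$
and therefore
\begin{equation}\label{hor}
\En(r_+)=\frac m{2(1+c)}\int_0^\pi\sqrt{1+c\cos^2\theta}\;\,\Phi\Big(\frac{(1+c)^2\cos\theta}{(1+c\cos^2\theta)^2}\Big)\,d\theta .
\end{equation}

The $x$-derivative of $f'$ has the sign of $1-3cx^2$, and $f'=1$ at $x=1$. So for $x\ge0$, $f'$ decreases in $x$ only where it is at least $1$. Consequently $\beta_*$ is a non-decreasing function of $\theta$, and
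$$4\,\En(r_+)=\int_0^\pi\rho\sin\beta_*\,d\theta+\int f\,d\beta_*,\qquad d\beta_*\ge0 .$$
Lower $c$ while keeping $m$ and the function $\beta_*(\theta)$ fixed. Then $\rho$ increases strictly and $f$ does not decrease, so the right side increases. Optimizing the angle again cannot reduce it. Hence $\En(r_+)$ decreases strictly with $a$, starting from the value $2m$ at $a=0$. We collect these results.

\medskip\noindent{\bf Theorem 2.} {\it Let $0<a\le m$. The energy (\ref{EK}) is defined for all $r\ge r_+$ and equals the Brown--York energy whenever $K>0$. It exceeds $E_g$ by (\ref{gap}), whose leading term is (\ref{a4}). Both $\En$ and $E_g$ decrease strictly on $[r_+,\infty)$ and tend to $m$. At the horizon $\En$ is given by (\ref{hor}), decreases strictly with $a$ at fixed $m$, and satisfies}
$$2M_{irr}<E_g(r_+)<\En(r_+)<2m .$$

This proves the radial monotonicity observed numerically in \cite{YL}, and extends it to the spheres for which the energy used there is undefined.

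As a check, on a slowly rotating horizon
$$E_g-2M_{irr}=\frac14\int_{-1}^1\big(\sqrt F-\sqrt\rho\big)^2dx=\frac{a^4}{120\,m^3}+O(a^6),$$
and (\ref{a4}) adds $a^4/(60m^3)$. The sum, $a^4/(40m^3)$, agrees with the series that Dunajski and Tod \cite{DT} obtained from the Euclidean embedding. Their hyperbolic continuation beyond $a=\sqrt3\,m/2$ is not monotone in the spin and exceeds $2m$ at $a=m$. Expression (\ref{hor}) keeps decreasing up to the extreme black hole.

\bigskip\bigskip
\noindent{\bf Comments}\par\bigskip

The energy (\ref{E}) keeps the practical advantage of the expression of Maluf and Kneip, since it is a single quadrature valid for every spin. In addition, it coincides with the Brown--York energy to all orders, and it obeys a positive energy theorem beyond the range of the Euclidean embedding.

Compactness of the interior is not essential. Chow \cite[Theorem 1.3]{Chow} proves that
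$$\int_S\Big(\frac{4|Du|^2}{\nH}-\nH\,|u|^2\Big)dA\ge0$$
for every complete connected spin initial data set with $\mu\ge|J|$, whose boundary $S$ is compact and connected and satisfies $H>|P|$. This is the inequality $Q\ge0$ with $\alpha=0$ and $H_\pm=\nH$. The steps leading from it to (\ref{main}) involve only $S$, so the inequalities of Theorem 1 hold for these data too.

The results have three limitations. First, the maximum is taken over the family (\ref{triad}), not over all triads. Second, when $\nH$ depends on $\phi$, Theorem 1 controls its minimum on each circle of latitude, and we make no claim about the sign of $\En$. Third, like the Kijowski--Liu--Yau energy that it extends, $\En$ can be positive for surfaces in Minkowski space that do not lie in a hyperplane \cite{OST}. It would be interesting to know whether allowing boosts tangent to $S$ removes this last feature while preserving a closed formula.

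\end{document}
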